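\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\newtheorem{theo}{Theorem}\renewcommand{\thetheo}{\Alph{theo}}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}\newtheorem{rem}[lem]{Remark}
\newcommand{\QQ}{\mathbb Q}\newcommand{\FF}{\mathbb F}
\newcommand{\gal}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\bG}{\mathbf G}\newcommand{\bS}{\mathbf S}\newcommand{\bC}{\mathbf C}
\newcommand{\bM}{\mathbf M}\newcommand{\bH}{\mathbf H}\newcommand{\bL}{\mathbf L}
\newcommand{\bX}{\mathbf X}\newcommand{\wt}{\widetilde}\newcommand{\hh}{\mathfrak h}
\newcommand{\Irr}{\operatorname{Irr}}\newcommand{\Z}{\operatorname Z}
\newcommand{\Cent}{\operatorname C}\newcommand{\Norm}{\operatorname N}
\newcommand{\GL}{\operatorname{GL}}\newcommand{\SL}{\operatorname{SL}}
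\newcommand{\SU}{\operatorname{SU}}\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\CSp}{\operatorname{CSp}}

\title{McKay bijections for groups of Lie type over a small number field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Ruhstorfer, Schaeffer Fry, Sp\"ath and Taylor showed that the McKay bijection for a regular embedding of a group of Lie type commutes with Navarro's Galois group $\cH_\ell$, provided that a suitable extension map exists. We construct this map in all types. We also replace $\cH_\ell$, which has infinite index, by the open subgroup fixing $\QQ(\sqrt{\zeta_ep})$, where $p$ is the defining characteristic and $e$ is its order modulo $\ell$. Over prime fields of odd order this is best possible when $e\geq3$. The stronger equivariance descends to special linear and unitary groups.
\end{abstract}

\section{Introduction}

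The McKay conjecture, now a theorem of Cabanes and Sp\"ath \cite{CS26}, says that a finite group and its Sylow $\ell$-normalizer have equally many irreducible characters of $\ell'$-degree. Navarro \cite{Na04} proposed a refinement involving $\gal:=\operatorname{Gal}(\QQ^{\rm ab}/\QQ)$. It asks for a bijection commuting with the subgroup $\cH_\ell$ of automorphisms that act on $\ell'$-roots of unity as a power of $\xi\mapsto\xi^\ell$. This McKay--Navarro conjecture was reduced to inductive conditions on quasisimple groups in \cite{NSV20}.

The group $\cH_\ell$ has infinite index in $\gal$, and it compares character fields only over $\QQ_\ell$. In this paper we show that for groups of Lie type they can be compared over an explicit number field.

Let $\bG$ be a simple, simply connected algebraic group with a Frobenius endomorphism $F$ defining it over $\FF_q$, where $q=p^f$. Let $\bG\hookrightarrow\wt\bG$ be a regular embedding, and put $G:=\bG^F$ and $\wt G:=\wt\bG^F$. Let $E$ be the group of graph and field automorphisms, acting on $\wt G$ as in \cite{RSST}. For a Sylow $d$-torus $\bS$ of $(\bG,F)$ set
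\[
\bC:=\Cent_{\wt\bG}(\bS),\qquad C:=\bC^F,\qquad \wt N:=\Norm_{\wt G}(\bS),\qquad N:=\wt N\cap G .
\]
Suppose that $\ell\neq p$ is an odd prime and that $d$ is the order $d_\ell(q)$ of $q$ modulo $\ell$. Building on \cite{Ma07,CS13,CS17a}, Ruhstorfer, Schaeffer Fry, Sp\"ath and Taylor \cite[Thm.~B]{RSST} obtain a bijection
\begin{equation}\label{eq:bij}
\Irr(\wt G\mid\Irr_{\ell'}(G))\longrightarrow\Irr(\wt N\mid\Irr_{\ell'}(N))
\end{equation}
that commutes with $\Irr(\wt G/G)$, with automorphisms and with $\cH_\ell$. They assume that there is an extension map for $C\lhd\wt N$ with the same equivariance.

Our main result removes this assumption and enlarges the Galois group. For a primitive $d$th root of unity $\zeta_d$, put
\[
K_{d,q}:=\QQ\big(\sqrt{\zeta_d\,q}\big),\qquad \gal_{d,q}:=\operatorname{Gal}(\QQ^{\rm ab}/K_{d,q}).
\]
Let $\Irr_d(\wt G)$ be the set of irreducible characters whose degree polynomial is prime to the cyclotomic polynomial $\Phi_d$.

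\begin{theo}\label{thmA}
Let $d,e\geq1$ satisfy $d=e/\gcd(e,f)$, and put
\[
\Gamma:=\Irr(\wt G/G)\rtimes\big((\wt GE)_\bS\times\gal_{e,p}\big).
\]
\begin{enumerate}
\item[(a)] There is a $\Gamma$-equivariant map $\Lambda$ sending each $\lambda\in\Irr(C)$ to an extension of $\lambda$ to $\wt N_\lambda$.
\item[(b)] There is a $\Gamma$-equivariant bijection $\Omega\colon\Irr_d(\wt G)\to\Irr(\wt N)$ such that $\chi$ and $\Omega(\chi)$ lie over the same character of $\Z(\wt G)$. In particular $K_{e,p}(\chi)=K_{e,p}(\Omega(\chi))$.
\item[(c)] For every odd prime $\ell\neq p$ with $d_\ell(q)=d$, the map $\Omega$ restricts to a bijection \eqref{eq:bij}.
\end{enumerate}
\end{theo}

Given $\ell$, one can take $e=d_\ell(p)$. Then $\gal_{e,p}$ contains $\cH_\ell$ and has index at most $2\varphi(e)$ in $\gal$, whatever the type and rank of $\bG$. For example, if $\ell\mid p-1$, then corresponding characters generate the same field over $\QQ(\sqrt p)$.

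If $\gcd(f,2d)=1$, as is the case for $q=p$, one can take $e=d$, and then $\gal_{e,p}=\gal_{d,q}$. For odd $q$ and $d\geq3$, no further Galois automorphism can be allowed.

\begin{theo}\label{thmB}
Let $q$ be odd, let $\ell\ne p$ be an odd prime with $d:=d_\ell(q)\geq3$, and let $\sigma\in\gal\setminus\gal_{d,q}$. Then there is a general linear or conformal symplectic group $\wt G$ over $\FF_q$ for which no bijection \eqref{eq:bij} commutes with both $\sigma$ and $\Irr(\wt G/G)$.
\end{theo}

For $G$ itself we obtain the following. In type $\mathrm A$, the version for $\cH_\ell$ is \cite[Cor.~C]{RSST}.

\begin{coro}\label{corC}
Let $\ell\neq p$ be an odd prime, $d:=d_\ell(q)$ and $e:=d_\ell(p)$. Suppose that $\Z(G)=1$, or $G=\SU_n(q)$, or $G=\SL_n(q)$ with $8\nmid\gcd(n,q-1)$. Then there is a $(\wt GE)_\bS\times\gal_{e,p}$-equivariant bijection $\Irr_{\ell'}(G)\to\Irr_{\ell'}(N)$ preserving the underlying character of $\Z(G)$. For the remaining groups $\SL_n(q)$ this holds with $E$ replaced by the group of field automorphisms.
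\end{coro}

Galois-equivariant extension maps were known in special situations. Schaeffer Fry \cite{SF22} treats $d=1$, in some types for all of $\gal$, and Johansson \cite{Jo} treats $\mathrm B_2(2^f)$ and $\mathrm G_2(3^f)$. For $\cH_\ell$, Petschick and Sp\"ath \cite{PS} study the local conditions in types $\mathrm A$ and $\mathrm C$, and Ruhstorfer \cite{Ru} the inductive condition in type $\mathrm C$. Ruhstorfer and Schaeffer Fry \cite{RSF} handle all finite groups for a subgroup of $\cH_\ell$.

Our argument is uniform in the type. The group $\wt N_\lambda/C$ is a complex reflection group, so it suffices to study one reflecting hyperplane at a time. By Chebotarev's theorem, a given $\sigma\in\gal_{e,p}$ acts like a Frobenius element at some large prime $r$ with $d_r(q^m)=d$ for a suitable $m$ (Section~\ref{sec:fields}). The Glauberman correspondence moves the question from $\FF_q$ to $\FF_{q^m}$ (Section~\ref{sec:change}), where blocks with cyclic defect groups answer it (Section~\ref{sec:main}). Navarro proved his conjecture for such blocks in \cite{Na04}, and Malle \cite{Ma17} used Brauer trees at auxiliary primes to control automorphisms. Sections~\ref{sec:A} and~\ref{sec:sharp} prove Corollary~\ref{corC} and Theorem~\ref{thmB}.

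We do not prove the McKay--Navarro conjecture or the ``extension'' part of the inductive condition. We also leave open Corollary~\ref{corC} for the other groups with nontrivial centre, and whether Theorem~\ref{thmA} holds with $\gal_{d,q}$ when $\gcd(f,2d)>1$.

\section{Preliminaries on the fields $K_{d,q}$}\label{sec:fields}

The field $K_{d,q}$ is abelian over $\QQ$, so it does not depend on the choice of $\zeta_d$.

\begin{lem}\label{lem:fields}
\begin{enumerate}
\item[(a)] $K_{d,q}$ contains $\zeta_d$. It contains $\sqrt q$ if $d$ is odd, and $\sqrt{-q}$ if $d\equiv2\pmod4$.
\item[(b)] For $k\geq1$ we have $K_{d/\gcd(d,k),\,q^k}\subseteq K_{d,q}$, with equality if $\gcd(k,2d)=1$.
\item[(c)] If $\ell\neq p$ is an odd prime with $d_\ell(q)=d$, then $\cH_\ell\leq\gal_{d,q}$.
\end{enumerate}
\end{lem}

\begin{proof}
A root of unity of odd order is a square in the field it generates. Applying this to $\zeta_d$ or $-\zeta_d$ gives (a). For (b), take the $k$th power of $\sqrt{\zeta_dq}$. For (c), choose a primitive $d$th root of unity $\zeta\in\mathbb Z_\ell$ with $\zeta q\equiv1\pmod\ell$. Then $\zeta q$ is a square in $\mathbb Z_\ell$. So $\ell$ splits completely in $K_{d,q}$, and $\cH_\ell$ fixes this field.
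\end{proof}

The next lemma is a converse to (c). Its proof uses the Kummer extensions familiar from Artin's primitive root problem, see \cite{Le77}.

\begin{lem}\label{lem:cheb}
Let $\sigma\in\gal_{e,p}$ and $h\geq1$. There are infinitely many primes $r$ such that $\sigma(\zeta_h)=\zeta_h^{\,r}$ and $d_r(p)=em$ for some $m$ prime to $h$.
\end{lem}

\begin{proof}
Replacing $h$ by a multiple, assume that $e\mid h$ and $K_{e,p}\subseteq\QQ(\zeta_h)$. Choose $k>1$ with $\sigma(\zeta_h)=\zeta_h^k$. Let $j$ be the largest divisor of $k-1$ all of whose prime factors divide $h$. Let $\sigma'$ be the automorphism $\zeta_{hj}\mapsto\zeta_{hj}^k$ of $\QQ(\zeta_{hj})$, and let $L$ be its fixed field. Then $L$ contains $K_{e,p}$ and $\zeta_j$.

Put $a:=\zeta_ep$ and choose $y$ with $y^j=a$. By Kummer theory, $L(y)\cap\QQ(\zeta_{hj})=L(y^i)$ for some $i\mid j$. As $y^i$ is a root of unity times $p^{i/j}$, the real field $\QQ(p^{i/j})$ is abelian over $\QQ$. This forces $j/i\leq2$, so $y^i\in\{a,\pm\sqrt a\}\subseteq L$. Hence $\sigma'$ extends to an automorphism $\tau$ of a finite Galois extension of $\QQ$ containing $y$, with $\tau(y)=y$.

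By Chebotarev's theorem, infinitely many primes $r\nmid hp$ lie below a prime $\mathfrak r$ with Frobenius element $\tau$. For these, $r\equiv k\pmod{hj}$, so $(r-1)/j$ is an integer prime to $h$. The residue of $y$ modulo $\mathfrak r$ lies in $\FF_r^\times$, so the order $m$ of $a$ modulo $\mathfrak r$ divides $(r-1)/j$. Therefore $p=\zeta_e^{-1}a$ has order $em$.
\end{proof}

\section{Changing the prime}\label{sec:change}

From now on $d=e/\gcd(e,f)$. We write elements of $\Irr(\wt G/G)\rtimes((\wt GE)_\bS\times\gal)$ as $x=(b,\alpha,\sigma)$. Here $\alpha$ is represented by a bijective endomorphism of $\wt\bG$ that commutes with $F$ and stabilizes $\bS$. On characters of $\alpha$-stable subgroups, $x$ acts by
\[
x\psi:=b\cdot(\sigma\circ\psi\circ\alpha^{-1}).
\]

Let $W$ be the Weyl group, let $F$ act on the cocharacters of a maximally split torus of $\wt\bG$ as $q\phi_0$, and put $c:=|W\rtimes\langle\phi_0\rangle|$. Every $F^j$-stable maximal torus of $\wt\bG$ splits over $\FF_{q^{cj}}$. Hence every prime divisor of $|\wt\bG^{F^j}|$ divides $p(q^{cj}-1)$.

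\begin{prop}\label{prop:transfer}
Let $\sigma\in\gal_{e,p}$. There are a prime $r>c+1$ not dividing $|\wt G|$, an integer $m$ prime to $c|\wt G|$, and $\sigma_r\in\cH_r$ with the following properties.
\begin{enumerate}
\item[(a)] $\sigma$ and $\sigma_r$ agree on the $|\wt G|$th roots of unity.
\item[(b)] $d_r(q^m)=d$, and $\bS$ is a Sylow $d$-torus of $(\bG,F^m)$.
\item[(c)] Each $b\in\Irr(\wt G/G)$ extends to an $F$-invariant character $b_m$ of $\wt\bG^{F^m}/\bG^{F^m}$ of order prime to $r$.
\item[(d)] For each $F$-stable closed subgroup $\bX\leq\wt\bG$ there is an injection $\iota\colon\Irr(\bX^F)\to\Irr(\bX^{F^m})$. It satisfies
\[
\iota\big((b,\alpha,\tau)\psi\big)=(b_m,\alpha,\tau)\,\iota(\psi)
\]
for all $b$, all $\tau\in\gal$ and all $\alpha$ stabilizing $\bX$. If $\mathbf Y\lhd\bX$ is closed and $F$-stable and $\psi$ lies over $\lambda\in\Irr(\mathbf Y^F)$, then $\iota(\psi)$ lies over $\iota(\lambda)$.
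\end{enumerate}
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:cheb} with $h:=cef(q^c-1)|\wt G|$ and take $r$ large. Let $\sigma_r$ raise $r'$-roots of unity to the $r$th power. Then (a) holds. As $m$ is prime to $ef$, we have $d_r(q)=dm$ and $d_r(q^m)=d$. As $m$ is prime to $cd$, the torus $\bS$ is a $d$-torus for $F^m$, and $\Phi_d$ has the same multiplicity in the order polynomials of $(\bG,F)$ and $(\bG,F^m)$. This gives (b).

For (c), compose $b$ with the norm $(\wt\bG/\bG)^{F^m}\to(\wt\bG/\bG)^F$ and raise the result to the power $m'$, where $mm'\equiv1\pmod{|\wt G|}$.

For (d), the integer $m$ need not be prime to $|\bX^{F^m}|$, so we proceed one prime at a time. Write $m=u_1\cdots u_k$ with primes $u_1\geq\dots\geq u_k$, and put $m_i:=u_1\cdots u_i$. Then $\gcd(m_i,u_i-1)=1$. If $u_i$ divided $q^{cm_i}-1$, it would therefore divide $q^c-1$, which it does not. Since also $u_i\neq p$, the order of $X_i:=\bX^{F^{m_i}}$ is prime to $u_i$.

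A cyclic group of order $u_i$ thus acts coprimely on $X_i$ through $F^{m_{i-1}}$, with fixed points $X_{i-1}$. The Glauberman correspondence \cite[Thm.~13.1]{Is} is a bijection from the invariant members of $\Irr(X_i)$ onto $\Irr(X_{i-1})$. It selects the unique constituent of the restriction whose multiplicity is prime to $u_i$. By this description it commutes with $\gal$, with $\alpha$, and with multiplication by the restrictions of $b_m$. It is compatible with normal subgroups by \cite[Thm.~13.29]{Is}. Let $\iota$ be the composite of the inverses of these $k$ bijections.
\end{proof}

\section{Constructing the extension map and the bijection}\label{sec:main}

If $\bS=1$, then $C=\wt N=\wt G$ and Theorem~\ref{thmA} is trivial. So assume $\bS\neq1$.

Let $V:=Y(\bS)\otimes\QQ$, where $Y(\bS)$ is the cocharacter group. On $V$ the map $F$ acts as $q\phi$ with $\Phi_d(\phi)=0$, so $V$ is a vector space over $\QQ[\phi]\cong\QQ(\zeta_d)$. Its subspaces correspond to the $F$-stable subtori of $\bS$. Each $\alpha$ as above acts linearly on $V$, and $W_d:=\wt N/C$ acts faithfully.

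\subsection{The global characters}

Let $\bM$ be an $F$-stable Levi subgroup of $\wt\bG$ containing $\bC$. It has connected centre. Put $M:=\bM^F$ and $N_M:=\wt N\cap M$. The following is the parametrization of \cite{Ma07,CS13}, with the Galois action studied in \cite[\S4]{RSST}. We recall the argument in order to identify the Galois automorphisms it allows.

\begin{prop}\label{prop:global}
There is a bijection $(\lambda,\eta)\mapsto\chi^M_{\lambda,\eta}$ from the set of $N_M$-classes of pairs with $\lambda\in\Irr(C)$ and $\eta\in\Irr((N_M)_\lambda/C)$ onto $\Irr_d(M)$. It has the following properties.
\begin{enumerate}
\item[(a)] $\chi^M_{\lambda,\eta}$ and $\lambda$ lie over the same character of $\Z(\bM)^F$.
\item[(b)] $(N_M)_\lambda/C$ is generated by reflections of $V$, and its characters take values in $\QQ(\zeta_d)$.
\item[(c)] If $x=(b,\alpha,\sigma)$ with $\alpha(\bM)=\bM$ and $\sigma\in\gal_{d,q}$, then $x\chi^M_{\lambda,\eta}=\chi^M_{x\lambda,\,\eta\circ\alpha^{-1}}$. If $\bG$ has type $\mathrm A$ or $\mathrm C$, this holds for all $\sigma\in\gal$.
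\end{enumerate}
\end{prop}

\begin{proof}
The Jordan decomposition of Digne and Michel \cite[Thm.~7.1]{DM90} labels $\Irr(M)$ by classes of pairs $(s,\rho)$. Here $s\in\bM^{*F}$ is semisimple and $\rho$ is a unipotent character of $\bH^F$, where $\bH:=\Cent_{\bM^*}(s)$. Multiplication by $b$ multiplies $s$ by a central element and leaves $\rho$ unchanged. The labelling commutes with $\alpha$ by \cite[Thm.~3.1]{CS13}. By \cite{SV20}, a Galois automorphism $\sigma$ sends $(s,\rho)$ to $(s^k,\sigma\circ\rho)$, where $\sigma$ acts as the $k$th power on $|M|$th roots of unity. The same statements hold for $C$.

The character labelled $(s,\rho)$ lies in $\Irr_d(M)$ exactly when $\bH$ contains a Sylow $d$-torus of $\bM^*$ and the degree polynomial of $\rho$ is prime to $\Phi_d$. After conjugation $s\in\bC^*$, and $\bL:=\Cent_{\bC^*}(s)$ is a minimal $d$-split Levi subgroup of $\bH$. By \cite[Thms.~3.2 and 5.24]{BMM}, these $\rho$ are labelled by classes of pairs $(\mu,\eta)$, with $\mu$ a unipotent character of $\bL^F$ and $\eta\in\Irr(W_{\bH^F}(\bL,\mu))$. This labelling can be chosen to commute with automorphisms \cite[Thm.~3.4]{CS13}.

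Let $\lambda\in\Irr(C)$ have label $(s,\mu)$. Duality identifies $W_{\bH^F}(\bL,\mu)$ with $(N_M)_\lambda/C$, by \cite[Cor.~3.3]{CS13}. Together with the conjugacy of Sylow $d$-tori, this gives the bijection and its compatibility with $b$ and $\alpha$. Central characters are determined by $s$, which gives (a). The groups $W_{\bH^F}(\bL,\mu)$ are reflection groups by \cite[\S3]{BMM}, and their character values lie in $\QQ(\zeta_d)$ by \cite[Cor.~4.4]{RSST}. This is (b).

For (c) it remains to see that $\sigma$ fixes $\mu$ and $\rho$. Unipotent characters of classical groups are rational, which settles types $\mathrm A$ and $\mathrm C$. Since $\bS\neq1$, the group $\bC$ has only classical components (see \cite[Table~3]{Sp09} for exceptional $\bG$), so $\mu$ is always rational.

The character $\rho$ is a product over the $F$-simple factors of $\bH$. The factors contained in $\bL$ contribute rational characters. Any other factor comes from a simple group over some $\FF_{q^k}$ whose order polynomial is divisible by $\Phi_{d'}$, where $d':=d/\gcd(d,k)$. It contributes a unipotent character whose degree polynomial is prime to $\Phi_{d'}$. The fields of these characters are determined in the proof of \cite[Prop.~4.6]{RSST}, using \cite{Ge03}. Each is contained in $\QQ(\zeta_{d'})$, or equals $\QQ(\sqrt{q^k})$ with $d'$ odd, or equals $\QQ(\sqrt{-q^k})$ with $d'\equiv2\pmod4$. By Lemma~\ref{lem:fields}, all of them lie in $K_{d,q}$.
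\end{proof}

\subsection{Relative rank one}

We need a standard consequence of the theory of cyclic blocks.

\begin{lem}\label{lem:cyclic}
Let $X$ be a finite group with a nontrivial cyclic Sylow $r$-subgroup $P$. Suppose that $Y:=\Norm_X(P)$ is the normalizer of every nontrivial subgroup of $P$, and that $|Y:\Cent_X(P)|<r-1$. Then there is a bijection from the set of $r$-rational characters in $\Irr_{r'}(X)$ onto $\Irr(Y/P)$. It commutes with $\cH_r$, with automorphisms stabilizing $P$, and with multiplication by linear characters of $X$ of $r'$-order.
\end{lem}

\begin{proof}
We use the results in \cite[Ch.~V]{Al86} and \cite[Ch.~VII]{Fe82}. The characters of $r'$-degree are those in blocks with defect group $P$. The inertial index of such a block is less than $r-1$. So its Brauer tree has an exceptional vertex of multiplicity greater than one, and the other vertices are precisely its $r$-rational characters.

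Send each of these to the first edge on the path to the exceptional vertex. This is a bijection onto the simple modules of the block. Then send a simple module to the head of its Green correspondent in $Y$. This is a bijection onto the simple modules of the Brauer correspondent. The simple modules of $Y$ in characteristic $r$ correspond to $\Irr(Y/P)$.

No choices were made, so the composite commutes with automorphisms and linear characters. An element of $\cH_r$ acts on Brauer characters through an automorphism of $\overline\FF_r$, and twisting modules by it commutes with each step.
\end{proof}

Let $\hh\subset V$ be a hyperplane whose pointwise stabilizer $W_\hh\leq W_d$ is nontrivial, and let $\wt N_\hh\leq\wt N$ be the preimage of $W_\hh$. The group $W_\hh$ acts faithfully on the line $V/\hh$. So it is cyclic, and it is centralized by every $\alpha$ stabilizing $\hh$.

Let $\bM$ be the centralizer in $\wt\bG$ of the subtorus of $\bS$ corresponding to $\hh$. Then $N_M=\wt N_\hh$, and a Sylow $d$-torus of $\bM/\Z(\bM)$ has order polynomial $\Phi_d$.

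\begin{lem}\label{lem:large}
Let $r>c+1$ be a prime with $r\ne p$ and $d_r(q)=d$. Let $x=(b,\alpha,\sigma)$, where $b$ has $r'$-order, $\alpha$ stabilizes $\hh$, and $\sigma\in\cH_r$. If $\lambda\in\Irr(C)$ is $r$-rational and fixed by $x$, then $x$ fixes every member of $\Irr(\wt N_\hh\mid\lambda)$.
\end{lem}

\begin{proof}
The cyclotomic factors of the order polynomial of $\wt\bG$ are of the form $\Phi_j$ with $j\mid c$. Among them only $\Phi_d$ has a value at $q$ divisible by $r$. Let $\widehat\bS$ be the Sylow $d$-torus of $\bS\Z(\wt\bG)$, and let $R$ be the Sylow $r$-subgroup of $\widehat\bS^F$. Then $R$ is a Sylow $r$-subgroup of $M$ and is central in $C$. In particular the $r$-rational character $\lambda$ is trivial on $R$. With $Z:=R\cap\Z(\bM)$, the group $R/Z$ is cyclic and nontrivial.

Let $g\in R\setminus Z$. Since $r\nmid|W|$, the group $\Cent_\bM(g)$ is an $F$-stable Levi subgroup. Its centre is a torus containing $g$. The Sylow $d$-torus of this centre is therefore larger than that of $\Z(\bM)$, so it is a Sylow $d$-torus of $\bM$. It commutes with $\widehat\bS$, and hence equals $\widehat\bS$. Thus $\Cent_\bM(g)=\bC$. It follows that Lemma~\ref{lem:cyclic} applies to $X=M/Z$, with $P=R/Z$ and $Y=\wt N_\hh/Z$.

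Let $\lambda_1,\dots,\lambda_t$ represent the $x$-stable $\wt N_\hh$-orbits on $\Irr(C/R)$, and put $w_i:=|(\wt N_\hh)_{\lambda_i}:C|$. Consider the $\sum_i w_i$ characters $\chi^M_{\lambda_i,\eta}$.
\begin{itemize}
\item They are trivial on $Z$, by Proposition~\ref{prop:global}(a).
\item They have $r'$-degree. Indeed, their degree polynomials are products of a monomial and of factors $\Phi_j$ with $j\mid c$ and $j\neq d$, and the leading coefficients involve only primes dividing $|W|$.
\item They are $r$-rational, by Proposition~\ref{prop:global}(c), since the $\lambda_i$ are $r$-rational and $\cH_r\leq\gal_{d,q}$.
\item They are fixed by $x$, again by Proposition~\ref{prop:global}(c), since $\alpha$ and $\wt N_\hh$ centralize $W_\hh$.
\end{itemize}
By Lemma~\ref{lem:cyclic}, $x$ fixes at least $\sum_i w_i$ irreducible characters of $\wt N_\hh/R$. Each fixed character lies over some $\lambda_i$. As $W_\hh$ is cyclic, exactly $w_i$ characters lie over $\lambda_i$. So all of them are fixed.
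\end{proof}

\begin{prop}\label{prop:rankone}
If $x\in\Gamma$ stabilizes $\hh$ and $\lambda\in\Irr(C)$, then $x$ fixes every extension of $\lambda$ to $(\wt N_\hh)_\lambda$.
\end{prop}

\begin{proof}
Write $x=(b,\alpha,\sigma)$, and take $r$, $m$, $\sigma_r$ from Proposition~\ref{prop:transfer}. On characters of subgroups of $\wt G$, the element $x$ acts as $(b,\alpha,\sigma_r)$. Put $x':=(b_m,\alpha,\sigma_r)$, and consider the maps $\iota$ for $\bC\lhd\Norm_\bM(\bS)$.

The character $\iota(\lambda)$ is fixed by $x'$. It is $r$-rational, because $r\nmid|\wt G|$ and $\iota$ commutes with $\gal$. Let $\psi\in\Irr(\wt N_\hh\mid\lambda)$. Then $\iota(\psi)$ lies over $\iota(\lambda)$, so Lemma~\ref{lem:large}, applied to $(\wt\bG,F^m)$, gives
\[
\iota(x\psi)=x'\iota(\psi)=\iota(\psi).
\]
Hence $x\psi=\psi$. The claim follows from the Clifford correspondence.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

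We use two further known results.
\begin{enumerate}
\item[(E)] Every $\lambda\in\Irr(C)$ extends to $\wt N_\lambda$. This is part of condition $\mathrm B(d)$ in the proof of the McKay conjecture. It is established for all types in \cite{Sp09,Sp10,MS16,CS17a,CS17c,CS19,CS26}. It does not depend on the regular embedding, because $\wt G$ and $\{g\in\bG\mid g^{-1}F(g)\in\Z(\bG)\}$ become equal after adjoining a finite central subgroup of $\wt\bG$.
\item[(R)] Let $U$ be a finite complex reflection group. For a reflecting hyperplane $\hh$, let $U_\hh$ be its pointwise stabilizer. Then restriction is a bijection from the linear characters of $U$ onto the $U$-invariant families $(\nu_\hh)_\hh$ with $\nu_\hh\in\Irr(U_\hh)$. See \cite{St77} and \cite[\S1]{BMR}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thmA}]
(a) It suffices to find, for each $\lambda\in\Irr(C)$, an extension to $\wt N_\lambda$ that is fixed by the stabilizer $\Gamma_\lambda$. We can then define $\Lambda$ on representatives of the $\Gamma$-orbits and extend it equivariantly.

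By Proposition~\ref{prop:global}(b), $U:=\wt N_\lambda/C$ is a reflection group. The group $\Gamma_\lambda$ contains $\wt N_\lambda$ and permutes the reflecting hyperplanes of $U$. For one $\hh$ in each orbit, choose an extension $\lambda_\hh$ of $\lambda$ to $(\wt N_\hh)_\lambda$. By Proposition~\ref{prop:rankone}, it is fixed by the stabilizer of $\hh$ in $\Gamma_\lambda$. So these choices extend to a $\Gamma_\lambda$-invariant family $(\lambda_\hh)_\hh$ indexed by all reflecting hyperplanes of $U$.

Let $\lambda_0$ be any extension of $\lambda$ to $\wt N_\lambda$, as provided by (E). On $(\wt N_\hh)_\lambda$ we have $\lambda_\hh=\lambda_0\nu_\hh$ for a unique $\nu_\hh\in\Irr(U_\hh)$, and the family $(\nu_\hh)_\hh$ is $U$-invariant. By (R), exactly one extension of $\lambda$ to $\wt N_\lambda$ restricts to $\lambda_\hh$ for every $\hh$. By uniqueness, it is fixed by $\Gamma_\lambda$.

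(b) Define
\[
\Omega\big(\chi^{\wt G}_{\lambda,\eta}\big):=\operatorname{Ind}_{\wt N_\lambda}^{\wt N}\big(\Lambda(\lambda)\,\eta\big).
\]
This is a bijection by Proposition~\ref{prop:global}, Gallagher's theorem and the Clifford correspondence. Both characters lie over the same character of $\Z(\wt G)$ as $\lambda$. By Lemma~\ref{lem:fields}(b) we have $\gal_{e,p}\leq\gal_{d,q}$, so $\gal_{e,p}$ fixes every $\eta$. Equivariance now follows from (a) and Proposition~\ref{prop:global}(c).

(c) The formula for $\Omega$ is the one used in \cite[\S4.4]{RSST}. As recalled there, \cite[Prop.~4.2]{CS13} and \cite[Prop.~6.3]{CS17a} show that the two sides of \eqref{eq:bij} correspond to the same set of parameters $(\lambda,\eta)$.
\end{proof}

\section{Descent to $\SL_n(q)$ and $\SU_n(q)$}\label{sec:A}

Let $G$ be $\SL_n(q)$ or $\SU_n(q)$, put $\epsilon=1$ or $-1$ accordingly, and let $\wt G$ be $\GL_n(q)$ or $\operatorname{GU}_n(q)$. The group $D:=\wt G/G\Z(\wt G)$ is cyclic of order $\gcd(n,q-\epsilon)$. Since Sylow $d$-tori are $G$-conjugate, $D\rtimes E$ acts on $\Irr(N)$ as well as on $\Irr(G)$.

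In \cite[\S5]{RSST}, each $\sigma\in\gal$ is assigned an element $t_\sigma\in\bG$ that depends only on the action of $\sigma$ on $p$th roots of unity. Conjugation by $t_\sigma$ defines an element $\hat t_\sigma\in D$ of order at most $2$, and $\sigma\mapsto\hat t_\sigma$ is a homomorphism \cite[Cor.~5.10]{RSST}. In this section we let $\sigma$ act on $\Irr(G)$ and $\Irr(N)$ as $\hat t_\sigma\sigma$. With this convention the following are known.
\begin{enumerate}
\item[(T1)] $\Irr(G)$ has an $E\times\gal$-stable $D$-transversal \cite[Thm.~5.8]{RSST}.
\item[(T2)] If $r\neq p$ is an odd prime with $d_r(q)=d$, then $\Irr(N)$ has an $E\times\cH_r$-stable $D$-transversal. This is due to Petschick and Sp\"ath \cite{PS}, see \cite[Thm.~6.1]{RSST}.
\end{enumerate}

\begin{lem}\label{lem:fixed}
Let $E_0\leq E$ act on the Sylow $2$-subgroup of $D$ through a cyclic group. Let $O$ be a $D$-orbit in $\Irr(N)$, with stabilizer $\Sigma$ in $E_0\times\gal_{e,p}$. Then $\Sigma$ fixes a point of $O$.
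\end{lem}

\begin{proof}
We first show that each $(\alpha,\sigma)\in\Sigma$ fixes a point of $O$. Take $r$, $m$, $\sigma_r$ from Proposition~\ref{prop:transfer}, and the map $\iota$ for $\Norm_\bG(\bS)$. As $m$ is prime to $n!$, the integer $(q^m-\epsilon)/(q-\epsilon)$ is prime to $n$. So $D$ maps isomorphically onto the corresponding group for $F^m$. This isomorphism preserves $\hat t_\sigma=\hat t_{\sigma_r}$, which is induced by the same element of $\bG$ in both cases. Thus $\iota(O)$ is a full orbit of diagonal automorphisms, and it is stable under $(\alpha,\sigma_r)$. By (T2) for $q^m$ and $r$, it contains a fixed point. As $\iota$ is injective, $(\alpha,\sigma)$ has a fixed point in $O$.

Now $O$ is a torsor under a cyclic quotient $A$ of $D$. It is the product of torsors $O_u$ under the Sylow subgroups $A_u$, and $\Sigma$ acts on each $O_u$. An element of $\Sigma$ centralizing $A_u$ acts on $O_u$ as a translation with a fixed point, hence trivially. So $\Sigma$ acts on $O_u$ through its image in $\operatorname{Aut}(A_u)$. This image is cyclic: for odd $u$ because $\operatorname{Aut}(A_u)$ is, and for $u=2$ by hypothesis. A generator has a fixed point, so $\Sigma$ fixes a point of each $O_u$.
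\end{proof}

\begin{proof}[Proof of Corollary~\ref{corC}]
If $\Z(G)=1$, then $\wt G=G\times\Z(\wt G)$ and $\wt N=N\times\Z(\wt G)$. In this case restrict \eqref{eq:bij} to the characters trivial on $\Z(\wt G)$.

In the other cases let $E_0$ be $E$ or the group of field automorphisms, as in the statement. It satisfies the hypothesis of Lemma~\ref{lem:fixed}, since either $E_0$ is cyclic or $8\nmid|D|$.

As $\wt G/G$ is cyclic, the $D$-orbits on $\Irr(G)$ correspond to the $\Irr(\wt G/G)$-orbits on $\Irr(\wt G)$. The length of a $D$-orbit is the order of the stabilizer in $\Irr(\wt G/G)$ of a character above it. The same holds for $N\lhd\wt N$. Theorem~\ref{thmA} therefore gives an $E_0\times\gal_{e,p}$-equivariant bijection between the $D$-orbits on $\Irr_{\ell'}(G)$ and those on $\Irr_{\ell'}(N)$. It preserves lengths and characters of $\Z(G)$.

Two corresponding orbits have the same stabilizer $\Sigma$ in $E_0\times\gal_{e,p}$. Since $D$ is cyclic, they also have the same point stabilizer $D_0\leq D$. By (T1) and Lemma~\ref{lem:fixed}, they contain $\Sigma$-fixed characters $\chi$ and $\psi$. Both have stabilizer $D_0\Sigma$ in $D\rtimes(E_0\times\gal_{e,p})$, so $\chi\mapsto\psi$ extends to an equivariant bijection between their orbits under this group. These maps together give the required bijection. It commutes with each $\hat t_\sigma$, and hence also with the usual Galois action.
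\end{proof}

\section{On the optimality of the field}\label{sec:sharp}

\begin{proof}[Proof of Theorem~\ref{thmB}]
In both examples below, $W_d$ is cyclic and $N$ has an abelian normal Sylow $\ell$-subgroup. By It\^o's theorem and Theorem~\ref{thmA}(c), the two sides of \eqref{eq:bij} are then $\Irr_d(\wt G)$ and $\Irr(\wt N)$.

Let $x=(b,1,\sigma)$. By Proposition~\ref{prop:global}(c), the number of fixed points of $x$ on $\Irr_d(\wt G)$ is $\sum_\lambda|\wt N_\lambda:C|$, where $\lambda$ runs over representatives of the $x$-stable $\wt N$-orbits on $\Irr(C)$. This is also the total number of irreducible characters of $\wt N$ over these orbits. So it suffices to find $b$, an $x$-fixed $\lambda$, and $\psi\in\Irr(\wt N\mid\lambda)$ with $x\psi\neq\psi$.

If $\sigma(\zeta_d)\neq\zeta_d$, take $\wt G=\GL_d(q)$. Then $W_d$ is cyclic of order $d$. We take $b=1$, $\lambda=1$, and for $\psi$ a faithful linear character of $W_d$.

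Suppose now that $\sigma$ fixes $\zeta_d$, so that it negates $\sqrt{\zeta_dq}$. Put $k:=d$ if $d$ is odd and $k:=d/2$ otherwise, and take $\wt G=\CSp_{2k+2}(q)$. As $k\geq2$, we have
\[
C\cap G=T\times\SL_2(q),\qquad N=T\langle v\rangle\times\SL_2(q).
\]
Here $T\leq\Sp_{2k}(q)$ is a cyclic maximal torus of order $q^k+(-1)^d$, and $v\in\Sp_{2k}(q)$ maps to a generator of $W_d$, which has order $2k$. Since $v^k$ represents $-1$ in the Weyl group of $\Sp_{2k}$, we have $v^{2k}=-1$.

Let $\theta$ be the character of order $2$ of $T$, and choose $z$ with $z^{2k}=\theta(-1)$. Let $\theta_\pm$ be the extensions of $\theta$ with $\theta_\pm(v)=\pm z$. Let $\xi_\pm$ be the two irreducible constituents, of degree $(q+1)/2$, of the principal series character of $\SL_2(q)$ attached to the quadratic character. Their field of values is $\QQ(\sqrt{\varepsilon q})$, where $\varepsilon:=(-1)^{(q-1)/2}$.

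We have $\wt N=N\langle\delta\rangle$ for any $\delta=(t,g)\in C$ whose multiplier generates $\FF_q^\times$. Here $g\in\GL_2(q)$, and $t$ lies in the maximal torus $\wt T\geq T$ of $\CSp_{2k}(q)$. The element $g$ interchanges $\xi_+$ and $\xi_-$. We claim that $t$ and $v$ can be chosen with $\theta([t,v])=-1$.
\begin{itemize}
\item If $d$ is even, then $\wt T$ is cyclic of order $(q^k+1)(q-1)$, and we may let $v$ act on it as the $q$th power. For a generator $t$, the commutator $t^{q-1}$ generates $T$.
\item If $d$ is odd, then $\wt T=\FF_{q^k}^\times\times\FF_q^\times$, and we may let $v$ act by $(a,\mu)\mapsto(\mu a^{-q},\mu)$. For $t=(1,\mu)$ with $\mu$ a generator, the commutator is $(\mu,1)$. As $k$ is odd, $\mu$ is not a square in $\FF_{q^k}$.
\end{itemize}
So $t$ interchanges $\theta_+$ and $\theta_-$, and $O:=\{\theta_+\otimes\xi_+,\ \theta_-\otimes\xi_-\}$ is an $\wt N$-orbit.

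We have $\theta(-1)=(-1)^{|T|/2}$, and $\QQ(\zeta_d)$ contains the $2k$th roots of unity. This gives the following table, whose last two columns are up to factors in $\QQ(\zeta_d)^\times$.
\[
\begin{array}{c|c|c|c}
d&\theta(-1)&z&z\sqrt{\varepsilon q}\\\hline
\text{odd}&\varepsilon&\sqrt\varepsilon&\sqrt q\\
2\bmod4&-\varepsilon&\sqrt{-\varepsilon}&\sqrt{-q}\\
0\bmod4&-1&\sqrt{\zeta_d}&\sqrt{\zeta_dq}
\end{array}
\]
In each case $z\sqrt{\varepsilon q}\in\sqrt{\zeta_dq}\cdot\QQ(\zeta_d)^\times$. Thus $\sigma$ negates exactly one of $z$ and $\sqrt{\varepsilon q}$, and so it does not stabilize $O$.

Choose $\psi\in\Irr(\wt N)$ over $O$ and $\lambda\in\Irr(C)$ under $\psi$. Then $\lambda$ lies over the $\sigma$-stable $C$-orbit $\{\theta\otimes\xi_\pm\}$. Since $C/(C\cap G)\cong\wt G/G$ is abelian, some $x=(b,1,\sigma)$ fixes $\lambda$. But $x\psi$ does not lie over $O$, so $x\psi\neq\psi$.
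\end{proof}

\begin{rem}
For $d\in\{1,2\}$ and $q=p$, the group $\gal_{d,p}$ has index $2$ in $\gal$. If $p>7$, it cannot be replaced by $\gal$ in Theorem~\ref{thmA}. Indeed, in type $\mathrm E_7$ the set $\Irr_1(\wt G)$ contains the unipotent character $\phi_{512,11}$, with field $\QQ(\sqrt p)$, and $\Irr_2(\wt G)$ contains $\mathrm E_7[\xi]$, with field $\QQ(\sqrt{-p})$; see \cite{Ge03}. These fields are ramified at $p$, whereas $\wt N$ has order prime to $p$.
\end{rem}

\end{document}
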